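\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title[Sharp stability of the modulation approximation]{Sharp stability of the modulation approximation for the non-isentropic Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Pu showed that an NLS wave packet of amplitude $\e$ with envelope in $H^s$, $s\ge6$, is followed by some solution of the non-isentropic ion Euler-Poisson system, with error $O(\e^{3/2})$ for times $O(\e^{-2})$. We treat all initial data at $H^s$ distance $\delta\le c\e$ from the packet. For $s\ge3$ the solution exists on the whole NLS time interval, and the error is $O(\e^{3/2}+\e^{-1/2}\delta)$. This bound is attained for every nonzero envelope, so $\delta=o(\e)$ is the exact threshold of validity. We also find the optimal rate for $5/2<s<3$. For localized envelopes an explicit phase shift removes the factor $\e^{-1/2}$. Uniformly over bounded sets of envelopes no such correction is possible, because entropy waves reflect the packet.
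\end{abstract}
\maketitle

\section{\textbf{Introduction}}

With the physical constants normalized, the density $n$, velocity $u$ and temperature $T$ of the ions in a one-dimensional plasma, and the electric potential $\phi$, satisfy
\begin{equation}\label{EP}
\begin{cases}
\p_tn+\p_x(nu)=0,\\
\p_tu+u\p_xu+n^{-1}\p_x(nT)+\p_x\phi=0,\\
\p_tT+u\p_xT+(\gamma-1)T\p_xu=0,\\
\p_x^2\phi=e^\phi-n,
\end{cases}
\end{equation}
where $\gamma>1$. Put $U=(n-1,u,T-1)$. The linearization at $U=0$ has a stationary entropy mode and two acoustic modes with frequencies $\pm\omega(k)$, where
\[
\omega(k)=kq(k),\qquad q(k)=\sqrt{\gamma+L(k)},\qquad L(k)=(1+k^2)^{-1}.
\]
Fix $k_0>0$; negative $k_0$ is covered by conjugation. Write $\omega_0=\omega(k_0)$, $q_0=q(k_0)$, $c_g=\omega'(k_0)$ and $c_s=\sqrt{\gamma+1}$. The modulation approximation is the wave packet
\begin{equation}\label{packet}
\e\Psi=\e A(X,\tau)E\varrho+c.c.,\qquad E=e^{i(k_0x-\omega_0t)},\quad \varrho=(1,q_0,\gamma-1),
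\end{equation}
where $X=\e(x-c_gt)$, $\tau=\e^2t$, and $A$ solves the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
\mathrm N(A):=\p_\tau A-\tfrac i2\omega''(k_0)\p_X^2A-i\nu|A|^2A=0.
\end{equation}
The real constant $\nu$ comes from the usual multiple-scale expansion and is given in \eqref{nu}.

This approximation was justified for warm isentropic ions by Liu and Pu \cite{LP19}, and for cold ions by Liu, Bian and Pu \cite{LBP}. The closest work is \cite[Theorem 1.1]{LP25}. It states that if $A\in C([0,T_0];H^s)$ and $s\ge6$, then \eqref{EP} has solutions within $O(\e^{3/2})$ of $\e\Psi$ in $H^s$ on $[0,T_0/\e^2]$. These solutions start within $O(\e^{7/2})$ of a fifth-order expansion. The theorem therefore leaves open which initial data follow the packet, even for $U(0)=\e\Psi(0)$. For the isothermal system, which has no entropy mode, Holmer and Zhang \cite{HZ} recently determined the lifespan of small $H^s$ data, $s\ge4$. Their theorem concerns existence and not approximation.

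We consider arbitrary data $U(0)=\e\Psi(0)+r$. Decompose $r$ along the long-wave eigenvectors:
\[
r=\sum_{j=0,\pm1}r_je_j,\qquad e_0=(1,0,-2),\qquad e_{\pm}=(1,\pm c_s,\gamma-1).
\]
Define
\begin{equation}\label{Theta}
\begin{gathered}
\Theta(t,x)=-\sum_{j}\frac{\Omega(e_j)}{c_g-jc_s}\int_{x-c_gt}^{x-jc_st}r_j(y)\,dy,\\
\Omega(U)=k_0U_2+\frac{k_0}{2q_0}\Big(\gamma U_3+\frac{k_0^2U_1}{(1+k_0^2)^2}\Big).
\end{gathered}
\end{equation}
Let $\e\Psi^\Theta$ be \eqref{packet} with $Ae^{i\Theta}$ in place of $A$, and put
\[
\mathfrak m(A)=\int\sup_{0\le\tau\le T_0}|A(X,\tau)|\,dX\in[0,\infty].
\]

\begin{theorem}\label{T1}
Fix $s>5/2$ and put $\sigma=\frac12+\frac13\min\{s,3\}$. Given $k_0,C_1,T_0>0$, there are $C_2,c,\e_0>0$, locally uniform in $k_0$, with the following property. Let $A\in C([0,T_0];H^s)$ solve \eqref{NLS} with $\sup_\tau\|A\|_{H^s}\le C_1$. Let $0<\e<\e_0$, and let $r\in H^s(\mathbb R;\mathbb R^3)$ satisfy
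\[
\delta:=\|r\|_{H^s}\le c\e .
\]
Then the solution of \eqref{EP} with $U(0)=\e\Psi(0)+r$ belongs to $C([0,T_0/\e^2];H^s)$, and on this interval
\begin{align}
\|U-\e\Psi\|_{H^s}&\le C_2\big(\e^\sigma+\e^{-1/2}\delta\big),\label{main}\\
\|U-\e\Psi^\Theta\|_{H^s}&\le C_2\big(\e^\sigma+\delta+\mathfrak b\big),\label{mainphase}
\end{align}
where
\[
\mathfrak b=\min\big\{\e^{-1/2}\|r_0\|_{L^2}+\e^{-3/2}\delta^2,\ \mathfrak m(A)(\e^{3/2}+\delta)\big\}.
\]
\end{theorem}

For $r=0$ and $s\ge3$, \eqref{main} gives the error $\e^{3/2}$ of \cite{LP25} without any preparation of the data. If $\mathfrak m(A)<\infty$, the right side of \eqref{mainphase} is $O(\e^\sigma+\delta)$.

The next theorem shows that these estimates are sharp. Let $\mathrm{Err}(A,\e,\delta)$ be the supremum of $\|U(t)-\e\Psi(t)\|_{L^2}$ over $0\le t\le T_0/\e^2$ and $\|r\|_{H^s}\le\delta$. Recall that the packet itself has $L^2$ norm of order $\e^{1/2}$.

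\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, the following hold for small $\e$.

\textup{(a)} If $s\ge3$ and $A\not\equiv0$ is fixed, then $\mathrm{Err}(A,\e,\delta)\sim\e^{3/2}+\e^{-1/2}\delta$ for all $0\le\delta\le c\e$.

\textup{(b)} If $s<3$ and $\omega'''(k_0)\ne0$, there are solutions $A_\e$ of \eqref{NLS}, bounded in $C([0,T_0];H^s)$, with $\mathrm{Err}(A_\e,\e,0)\gtrsim\e^\sigma$.

\textup{(c)} For each sufficiently small fixed $\theta>0$ there are solutions $A_\e$, bounded in $C([0,T_0];H^s)$, and perturbations with $\|r\|_{H^s}\sim\theta\e$, such that
\[
\inf_{B\in L^2(\mathbb R;\mathbb C)}\|U(T_0/\e^2)-(B\varrho+c.c.)\|_{L^2}\gtrsim\theta\e^{1/2}.
\]
\end{theorem}

By (a), the relative error tends to zero on the whole ball of radius $\delta$ exactly when $\delta=o(\e)$. By (b), the uniform rate $\e^{3/2}$ fails below $H^3$ when $\omega'''(k_0)\neq0$. By (c), no other choice of envelope raises the threshold uniformly over $\|A\|_{H^s}\le C_1$. We make no claim about a phase-corrected approximation for a fixed localized envelope when $\delta>c\e$.

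For deep water waves, Ifrim and Tataru \cite{IT} obtained the error $\e^{3/2}$ for $H^3$ envelopes. They also proved stability under perturbations of size $\e^{1+\kappa}$, $\kappa>0$, with an arbitrarily small loss in the exponent. Theorem \ref{T2} shows that for \eqref{EP} half a power is lost. As in \cite{IT}, we identify the NLS equation through a normal form \cite{Sh}. Three further points need attention.

Firstly, for general data some quadratic terms cannot be removed. Long waves interact resonantly with every other wave. In addition, an entropy wave with wave number $-2k$ turns a right-moving sound wave with wave number $k$ into a left-moving one. This Bragg reflection is known in gas dynamics from Majda and Rosales \cite{MR}. It differs from the trivial resonance at $\pm2k_0$ in \cite[Section 6.1]{LP25}, where the entropy is the output. We keep all these terms and estimate them in Bourgain spaces \cite{B} by the Cauchy-Schwarz method of Kenig, Ponce and Vega \cite{KPV}. The Fourier weight we use gives the packet and the perturbation the same size. Norms adapted to carrier frequencies and space-time estimates of resonant terms were used for a model of gravity-capillary waves by Masmoudi and Nakanishi \cite{MN}. Separated velocities are also exploited in \cite{HZ}.

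Secondly, the system is quasilinear. At high frequencies we use the modified energy method \cite{HITW,D} in John's characteristic variables \cite{J}. The cancellations needed at the resonances follow from reflection and time-reversal symmetry.

Thirdly, the weighted estimate alone gives only the error $\e+\e^{-1/2}\delta$. To reach the sharp rate we put the long waves into a phase and use a duality argument. Phase corrections of this kind appear in the study of colliding pulses \cite{CSU}. No estimate from \cite{LP25} is used.

\textbf{Notations.} We write $\hat f(k)=\frac1{2\pi}\int fe^{-ikx}dx$, $D=-i\p_x$, $\|f\|=\|f\|_{L^2}$ and $|f|_l=\|\jb k^l\hat f\|_{L^1}$. Norms of envelopes are taken in $X$. For functions, $O(\cdot)$ refers to $L^2$ unless stated otherwise. The projections $P_{\le\kappa}$ and $P_{>\kappa}$ are sharp Fourier cutoffs, and $S^l$ is the usual class of symbols of order $l$. An $l$-linear multiplier with symbol $\mathsf g$ has Fourier transform $\int_{k_1+\dots+k_l=k}\mathsf g\prod\hat f_i(k_i)$. Constants may depend on $\gamma,s,C_1,T_0$ and on a compact subset of $(0,\infty)$ containing $k_0$. Throughout, $\e$ is small and
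\[
\beta=\delta+\e^{3/2}.
\]

\textbf{Organization.} Section 2 diagonalizes the system and derives \eqref{NLS}. Section 3 constructs the normal form, and Section 4 estimates the residual. Section 5 proves existence and a weighted error bound. Sections 6 and 7 prove Theorems \ref{T1} and \ref{T2}.

\section{\textbf{Formal NLS approximation}}

A \emph{series of degree $p$} is a sum $G=\sum_{l\ge p}G^{(l)}$ of $l$-linear multipliers with symbols bounded by $C^l$. We call $G$ a \emph{tame series} if its symbols are bounded by $C^l\jb{k^{(2)}}^2$. Here $k^{(1)}$ and $k^{(2)}$ are the largest and second largest input frequencies in modulus, with $k^{(2)}=0$ if $l=1$. Note that
\begin{equation}\label{largest}
|k^{(1)}|\le|k|+l|k^{(2)}|.
\end{equation}

\begin{lemma}\label{Ltame}
Let $G$ be a tame series of degree $p\ge1$. If $|a|_2,|a'|_2\lesssim\e$ and $\|a\|_{H^s}\lesssim\e^{1/2}$, then
\[
|G(a)|_2\lesssim\e^p,\qquad \|G(a)\|_{H^s}\lesssim|a|_2^{p-1}\e^{1/2},\qquad \|G(a)-G(a')\|\lesssim\e^{p-1}\|a-a'\|_{H^s}.
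\]
If $p\le3$, then also $\|P_{>6k_0}G(a)\|_{H^s}\lesssim\e^{p-1}\big(\|P_{>2k_0}a\|_{H^s}+\e^{3/2}\big)$.
\end{lemma}
\begin{proof}
The first three bounds follow from Young's inequality and $\jb k\le l\jb{k^{(1)}}$. For the last one, a term with $l\le3$ and $|k|>6k_0$ has $|k^{(1)}|>2k_0$, and the terms with $l\ge4$ are $O(\e^{7/2})$ in $H^s$.
\end{proof}

The Poisson equation reads $\phi=L(D)\big(n-1-(e^\phi-1-\phi)\big)$. By iteration and majorants, $\phi$ and $\p_x\phi$ are series in $n-1$ with smooth symbols. Moreover $n\phi_x=(e^\phi-\phi_x^2/2)_x$. Put
\[
\pi=(nT)^{1/\gamma},\qquad V=(\rho,m,\eta)=(n-1,\ nu,\ \pi-n).
\]
This is a pointwise analytic change of variables, with linear part $JU=(U_1,U_2,(U_3-(\gamma-1)U_1)/\gamma)$. System \eqref{EP} becomes
\begin{equation}\label{cons}
\rho_t+m_x=0,\qquad m_t+(q^2\rho+\gamma\eta+\mathcal N)_x=0,\qquad \eta_t+(\eta u)_x=0,
\end{equation}
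where $q=q(D)$, $L=L(D)$, and $\mathcal N$ is the nonlinear part of $m^2/n+\pi^\gamma+e^\phi-\phi_x^2/2$. Its quadratic part is
\begin{equation}\label{N2}
\mathcal N^{(2)}=m^2+\tfrac{\gamma(\gamma-1)}2(\rho+\eta)^2+\tfrac12(1-L)(L\rho)^2-\tfrac12(L\rho_x)^2.
\end{equation}
Define $a=M(D)V$ by
\[
a_0=\eta,\qquad a_\pm=\tfrac12\big(\rho+\gamma q^{-2}\eta\pm q^{-1}m\big).
\]
Then $\rho=a_++a_--\gamma q^{-2}a_0$ and $m=q(a_+-a_-)$. With $(\cL a)_j=(\p_t+ij\omega(D))a_j$ we obtain
\begin{equation}\label{diag}
\cL a=\p_xF(a),\qquad F_0=-\eta u,\qquad F_\pm=-\tfrac\gamma2q^{-2}(\eta u)\mp\tfrac12q^{-1}\mathcal N.
\end{equation}
Here $F$ is a series of degree $2$. Denote the symmetric symbols of $F_j^{(2)}$ and $F_j^{(3)}$ by $f^j_{j_1j_2}$ and $f^j_{j_1j_2j_3}$. They are real and smooth. Each $f^j_{j_1j_2}$ is a finite sum of products of $S^0$ symbols in $k_1$, $k_2$ and $k=k_1+k_2$. Also $f^0_{j_1j_2}=0$ unless exactly one of $j_1,j_2$ is $0$.

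Insert $a_+=\e AE+c.c.$, together with second harmonics $\e^2\beta_jA^2E^2+c.c.$ and mean flows $\e^2\alpha_j|A|^2$, into \eqref{diag}. The terms $\e^2E^2$ and $\e^3E^0$ give
\[
\beta_j=\frac{2k_0f^j_{++}(k_0,k_0)}{j\omega(2k_0)-2\omega_0},\qquad \alpha_j=\frac{2f^j_{++}(k_0,-k_0)}{jc_s-c_g}.
\]
The denominators are nonzero because $q$ decreases strictly in $|k|$ and
\begin{equation}\label{speed}
\gamma/c_s\le\omega'(k)=(\gamma+L^2)/q<c_s\qquad(k\ne0).
\end{equation}
Put $\kappa_j=2k_0f^+_{j+}(0,k_0)$. The terms $\e^3E$ give \eqref{NLS} with
\begin{equation}\label{nu}
\nu=3k_0f^+_{+++}(k_0,k_0,-k_0)+\sum_{j=\pm}\big(2k_0f^+_{j+}(2k_0,-k_0)\beta_j+\kappa_j\alpha_j\big).
\end{equation}
Finally, the $j$-th component of $M(0)Jr$ is a multiple of $r_j$, and substitution in \eqref{N2} and \eqref{diag} gives
\begin{equation}\label{kappa}
\kappa_j\,(M(0)Jr)_j=-\Omega(e_j)\,r_j.
\end{equation}

\section{\textbf{Normal-form transforms}}

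\subsection{\textbf{Resonances}}

\begin{lemma}\label{Lphase}
Let $k_1+k_2+k_3=0$ and $\Phi=-\sum j_i\omega(k_i)$, with $j_i\in\{0,\pm1\}$.

\textup{(i)} If $j_2=j_3\ne j_1$, then $|\Phi|\sim|k_1|$.

\textup{(ii)} If $(j_1,j_2,j_3)=(0,+,-)$, then $|\Phi|\sim|k_2-k_3|$.

\textup{(iii)} If $j_1=j_2=j_3\neq0$ and $x\le y$ are the two smallest $|k_i|$, then $|\Phi|\gtrsim xy^2\jb x^{-2}\jb y^{-2}$.
\end{lemma}
\begin{proof}
In (i), $-\Phi/k_1=j_1q(k_1)-j_2\int_0^1\omega'(k_2+\theta k_1)d\theta$ and $j_1j_2\le0$. So (i) and (ii) follow from \eqref{speed}. In (iii),
\[
|\Phi|=\omega(x)+\omega(y)-\omega(x+y)\ge x\big(q(x)-q(x+y)\big)\sim x\big(L(x)-L(x+y)\big).\qedhere
\]
\end{proof}

For inputs $(j_1,k_1)$, $(j_2,k_2)$ and output $(j,k)$ we take $(j_3,k_3)=(j,-k)$, so that $\Phi=j\omega(k)-j_1\omega(k_1)-j_2\omega(k_2)$. Fix a small $\mu>0$, independent of $\e$, with $\mu<k_0/10$. Let $\Sigma$ consist of the interactions of the following two types:
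\begin{itemize}
\item[(E)] $j_1=0$ and $j,j_2\ne0$;
\item[(L)] $j_1\ne0$, $j_2=j$ and $|k_1|\le\mu$, with $|k_1|<|k_2|$ if $j_1=j$.
\end{itemize}
The set $\Sigma$ is disjoint from the set $\Sigma'$ obtained by exchanging the inputs. Call an interaction in $\Sigma$ \emph{exceptional} if $j=j_1=j_2$ and $|k_2|\le3\mu$. On the rest of $\Sigma$,
\begin{equation}\label{trans}
|j_1\omega'(k_1)-j_2\omega'(k_2)|\gtrsim1,\qquad |\Phi|\gtrsim\big||k|-|k_2|\big|,\qquad |\Phi|\gtrsim|k_1|\ \text{ if }j_2=j.
\end{equation}
The last two bounds follow from Lemma \ref{Lphase}. The first follows from \eqref{speed} if $j_1\ne j_2$. If $j_1=j_2$, it holds for small $\mu$ because $\omega'$ has a strict nondegenerate global maximum at $0$ and tends to $\sqrt\gamma<c_s$ at infinity.

\subsection{\textbf{The transform for bounded frequencies}}

Let $K=10^4(1+k_0)$. Choose smooth even cutoffs as follows: $\chi_+=\chi_-$ equals $1$ for $|k|\le2K$ and vanishes for $|k|\ge3K$, while $\chi_0$ equals $1$ for $|k|\le7K$ and vanishes for $|k|\ge8K$. Write $\chi a=(\chi_j(D)a_j)_j$.

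Let $\cR$ be the bilinear multiplier with symbol $2ikf^j_{j_1j_2}\mathbf 1_\Sigma$, restricted to $|k_1|,|k_2|\le8K$. Its symbol is bounded, and $\cR(g,h)$ depends on $g$ only through
\[
g^\flat=(g_0,\ P_{\le\mu}g_+,\ P_{\le\mu}g_-).
\]
We write $\cR_j$ for the part with output $j$, and put $d(k)=||k|-k_0|$.

\begin{proposition}\label{Pnf}
There are a bilinear multiplier $\cB_2$ and a trilinear multiplier $\cB_3$, with bounded symbols and bounded output frequencies, such that for solutions of \eqref{diag} the function $z=\chi a+\cB_2(a,a)+\cB_3(a,a,a)$ satisfies
\begin{equation}\label{zeq}
\cL z=\cR(z,z)+\cC(a).
\end{equation}
Here $\cC$ is a tame series of degree $3$ with bounded output frequencies, and:

\textup{(i)} Every term of $z_0$ and of $\cC_0$ has an input $a_0$.

\textup{(ii)} For three acoustic inputs with $d(k_i)\le\mu$, the symbol of $\cC^{(3)}$ vanishes if the $k_i$ have the same sign. It also vanishes if all inputs are $+$ and the output is $-$.

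\textup{(iii)} For inputs and output $+$, the symmetric symbol of $\cC^{(3)}$ is smooth near $(k_0,k_0,-k_0)$, with value $i\nu/3$ at that point. For inputs $+$ and output $j$, the symbol of $\cB_2$ is smooth near $(k_0,-k_0)$, with value $-\alpha_j/2$ at that point.
\end{proposition}
\begin{proof}
Give $\cB_2$ the symbol
\[
-\frac{kf^j_{j_1j_2}}{\Phi}\Big(\chi_j(k)-\mathbf 1_{\Sigma\cup\Sigma'}\chi_{j_1}(k_1)\chi_{j_2}(k_2)\Big).
\]
On its support $k$ is bounded. Outside $\Sigma\cup\Sigma'$ there are three cases with $f^j_{j_1j_2}\neq0$, up to exchanging the inputs and up to a null set:
\begin{itemize}
\item $j_1=j_2\ne j$, where $|\Phi|\sim|k|$;
\item $j_1=j_2=j\ne0$ and $|k_1|,|k_2|>\mu$, where $|\Phi|\gtrsim|k|$ by Lemma \ref{Lphase}(iii);
\item $j_2=j\ne j_1$ and $|k_1|>\mu$, where $|\Phi|\gtrsim1$.
\end{itemize}
On $\Sigma$ the bracket vanishes for exceptional interactions. Otherwise it is $O(||k|-|k_2||)$. This is clear if $\chi_{j_1}(k_1)=1$. If $\chi_{j_1}(k_1)\ne1$, we are in case (E) with $|k_1|\ge7K$, and $||k|-|k_2||\ge K$ on the support. By \eqref{trans}, the symbol of $\cB_2$ is bounded.

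Without $\cB_3$ we obtain \eqref{zeq} with
\[
\cC=\chi\p_x(F-F^{(2)})+2\cB_2(\p_xF,a)+\cR(\chi a,\chi a)-\cR(z,z).
\]
This is tame by \eqref{largest}. Property (i) follows from $F_0=-a_0u$.

For inputs $+$ near $(k_0,-k_0)$ we have $\Phi/k=jq(k)-\int_0^1\omega'(\theta k-k_2)d\theta$, which gives the statement on $\cB_2$ in (iii). Near $(k_0,k_0,-k_0)$, three terms of $\cC^{(3)}_+$ contribute: $\p_xF^{(3)}$, the term $2\cB_2(\p_xF^{(2)},a)$ with inner frequency near $2k_0$, and $-\cR(\cB_2(a,a),a)$ with inner frequency near $0$. They are smooth and give the three terms of \eqref{nu}, in that order.

The cubic phases of the interactions in (ii) are within $O(\mu)$ of one of
\[
\pm\omega(3k_0)\pm\omega_0,\qquad \pm\omega(3k_0)\pm3\omega_0,\qquad \pm2\omega_0.
\]
These numbers are nonzero since $\omega_0<\omega(3k_0)<3\omega_0$. Define $\cB_3$ by dividing this part of the cubic symbol by $-i$ times its phase. This removes these interactions and otherwise changes only terms of degree at least four.
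\end{proof}

\subsection{\textbf{The weighted norm}}

Set
\[
w_\pm(k)=\min\{1,\ \e^{-1/4}(\e+d(k))^{3/4}\},\qquad w_0=1,\qquad \|a\|_*=\|wa\|_{H^s},
\]
where $wa=(w_j(D)a_j)_j$. We have $w_j\ge\e^{1/2}$, $w_j=1$ for $d\ge\e^{1/3}$, and $\int_{|k|\le8K}w_j^{-2}dk\lesssim1$. Since $s>5/2$,
\begin{equation}\label{embed}
|a|_2\lesssim\|a\|_*,\qquad \|a\|_{H^s}\le\e^{-1/2}\|a\|_*.
\end{equation}

\begin{lemma}\label{Llip}
If $\|a\|_*,\|a'\|_*\lesssim\e$, then $\|w(\cC(a)-\cC(a'))\|\lesssim\e^2\|a-a'\|_*$.
\end{lemma}
\begin{proof}
Terms of degree at least four are covered by Lemma \ref{Ltame} and \eqref{embed}. On the support of the cubic symbol, $w_j(k)\le\sum_iw_{j_i}(k_i)$. Indeed, this is trivial unless all inputs are acoustic with $d(k_i)\le\mu$. In that case $j\ne0$ and $d(k)\le\sum d(k_i)$ by Proposition \ref{Pnf}(i) and (ii). Put the factor carrying the weight in $H^2$ and the other two in $|\cdot|_2$.
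\end{proof}

\section{\textbf{Modified approximation and estimates for the residual}}

Let $\Pi^+$ be the sharp projection onto $|k-k_0|\le\mu$. For an envelope $B(X,\tau)$, let $[B]$ be the vector with components
\[
[B]_+=\Pi^+(\e BE)+c.c.,\qquad [B]_0=[B]_-=0.
\]
The vector $M(k_0)J\varrho$ is the unit vector of the $+$ mode. Scaling therefore gives
\begin{equation}\label{bracket}
\begin{gathered}
\|[B]\|_{H^s}\lesssim\e^{1/2}\|B\|,\qquad \|[B]\|_*\lesssim\e\|B\|_{H^{3/4}},\\
\|M(D)J(\e BE\varrho+c.c.)-[B]\|_{H^s}\lesssim\e^{3/2}\|B\|_{H^s}.
\end{gathered}
\end{equation}
We will often \emph{freeze} a symbol. If a bounded symbol is Lipschitz near the carrier frequencies, we replace it by its value there and drop $\Pi^+$. The error is estimated by Young's inequality and
\begin{equation}\label{freeze}
\|(D-k_0)(\e BE)\|+\|(1-\Pi^+)(\e BE)\|\lesssim\e^{3/2}\|B\|_{H^1},\qquad |\e BE|_0\lesssim\e\|B\|_{H^1}.
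\end{equation}

\begin{lemma}\label{Lres}
If $\|B\|_{H^1}\lesssim1$, then
\[
\cL[B]-\cC([B])=\e^2[\mathrm N(B)]+\e^3[B^\sharp]+O(\e^{7/2}),
\]
where $|\widehat{B^\sharp}(\xi)|\lesssim|\xi|^3|\hat B(\xi)|$.
\end{lemma}
\begin{proof}
Taylor expansion of $\omega$ at $k_0$ gives the linear terms, with remainder $B^\sharp$. By Proposition \ref{Pnf} and freezing, $\cC^{(3)}([B])=\e^2[i\nu|B|^2B]+O(\e^{7/2})$. The higher terms are $O(\e^{7/2})$ by Lemma \ref{Ltame}.
\end{proof}

Let $A^\e$ be a smooth Fourier truncation of $A$ to $|\xi|\le\e^{-1/3}$, and put $\psi=[A^\e]$. Then
\begin{equation}\label{Aeps}
\|A-A^\e\|+\|\mathrm N(A^\e)\|+\e\|A^\e\|_{H^3}\lesssim\e^{\sigma-1/2},\qquad \|A-A^\e\|_{H^{3/4}}\lesssim\e^{1/2}.
\end{equation}
For $B=A^\e$, the two bracketed terms in Lemma \ref{Lres} are $O(\e^{2+\sigma})$. Their Fourier support lies in $d\le3\e^{2/3}$, where $w_+\lesssim\e^{1/4}$. Since $\sigma+\frac14>\frac32$, we conclude that
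\begin{equation}\label{res}
\|w(\cL\psi-\cC(\psi))\|\lesssim\e^{7/2},\qquad \|\psi\|_*+\e^{-2}\|w\cL\psi\|\lesssim\e,\qquad \psi^\flat=0.
\end{equation}
Lemma \ref{Ltame}, \eqref{bracket} and \eqref{Aeps} give the initial bounds
\begin{equation}\label{init}
\|a(0)-\psi(0)\|_*\lesssim\beta,\qquad \|a(0)-\psi(0)\|_{H^s}\lesssim\beta+\e^\sigma.
\end{equation}

\section{\textbf{Estimate of the error in the weighted norm}}

By \eqref{zeq} and $\psi^\flat=0$, the error $R=z-\psi$ satisfies
\begin{equation}\label{Req}
\cL R=\cR(R,\psi+R)+\cC(a)-\cL\psi.
\end{equation}
We measure the full error by
\[
Y(t)=\|a(t)-\psi(t)\|_*+\e^{3/2}.
\]

\subsection{\textbf{Bilinear estimates for the resonant terms}}

Let $\|g\|_{\cX^b}$ be the norm in $H^b_\tau L^2_x$ of $(e^{ijt\omega(D)}g_j)_j$, regarded as a function of $\tau=\e^2t$. We use restriction norms on intervals and write $\cX=\cX^{3/5}$. The norms $L^2_{t,x}$ and $L^1_tL^2_x$ always refer to the original time $t$.

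We have $\cX\subset C_tL^2_x$. On an interval containing $t_1$, of length $\tau_*\e^{-2}$ with $\tau_*\le T_0$, the standard linear estimate \cite[Lemma 2.1]{GTV} reads
\begin{equation}\label{lin}
\|g\|_{\cX}\lesssim\|g(t_1)\|+\tau_*^{1/10}\|\e^{-2}\cL g\|_{\cX^{-3/10}}\lesssim\|g(t_1)\|+\e^{-1}\|\cL g\|_{L^2_{t,x}}.
\end{equation}
In particular $\|w\psi\|_{\cX}\lesssim\e$. If $j\omega'-v$ has a fixed sign and is bounded away from zero, then
\begin{equation}\label{kato}
\sup_x\|g_j(t,x+vt)\|_{L^2_t}\lesssim\|g\|_{\cX}.
\end{equation}
For free waves this is Plancherel's theorem in $t$. It extends to $\cX$ because elements of $\cX$ are integrable superpositions of free waves multiplied by $e^{i\xi\tau}$.

\begin{lemma}\label{Lbil}
We have
\begin{equation}\label{bil}
\|w\cR(g,h)\|_{\cX^{-3/10}}\lesssim\e\|g^\flat\|_{\cX}\|wh\|_{\cX}.
\end{equation}
Moreover, let $\mathcal Q$ be a bilinear multiplier with bounded symbol. Suppose that for each $k$ the symbol is supported on boundedly many $k_1$-intervals on which the first inequality of \eqref{trans} holds. Then
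\begin{equation}\label{bil2}
\|\mathcal Q(g,h)\|_{L^2_{t,x}}\lesssim\|g\|_{\cX}\|h\|_{\cX}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi$ be the output modulation, that is, the variable dual to $\tau$ in the definition of $\cX^b$. The input modulations add up to $\xi-\e^{-2}\Phi$. Apply the Cauchy-Schwarz inequality and the bound $\jb\cdot^{-6/5}*\jb\cdot^{-6/5}\lesssim\jb\cdot^{-6/5}$. Then \eqref{bil} follows once we show, uniformly in $k$ and $\xi$, that
\[
I:=\jb\xi^{-3/5}\int\frac{k^2\,w_j(k)^2\,w_{j_2}(k_2)^{-2}}{\jb{\xi-\e^{-2}\Phi}^{6/5}}\,dk_1\lesssim\e^2,
\]
the integral being over the support of $\cR$. Where $|\p_{k_1}\Phi|\gtrsim1$, a change of variables gives
\begin{equation}\label{cov}
\int\jb{\xi-\e^{-2}\Phi}^{-6/5}dk_1\lesssim\e^2.
\end{equation}
The same argument, with $dt=\e^{-2}d\tau$, proves \eqref{bil2}.

\emph{Nonexceptional interactions.} By \eqref{trans} and \eqref{cov}, only the region $w_j(k)>2w_{j_2}(k_2)$ remains. Put $\Delta=\e+d(k)$. In this region $j,j_2\neq0$ and $d(k)-d(k_2)\ge\Delta/2$, so $|\Phi|\ge c'\Delta$ for a fixed $c'>0$. For $0\le\theta\le3/2$ we have $w_j(k)^2\le(\e^{-1/3}\Delta)^\theta$, and hence
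\begin{equation}\label{wgain}
w_j(k)^2(\e^2/\Delta)^\theta\le\e^{5\theta/3}.
\end{equation}
If $|\xi|\ge c'\Delta/(2\e^2)$, use \eqref{wgain} with $\theta=3/5$, the bound $w_{j_2}^{-2}\le\e^{-1}$, and \eqref{cov}. Otherwise $|\xi-\e^{-2}\Phi|\gtrsim\Delta/\e^2$, and we use \eqref{wgain} with $\theta=6/5$ and $\int w_{j_2}^{-2}\lesssim1$. Both cases give $I\lesssim\e^2$.

\emph{Exceptional interactions.} The weights equal $1$, and $|\p_{k_1}\Phi|\sim|k||k_1-k_2|$. The region $|k_1-k_2|\ge|k|/2$ contributes $O(\e^2)$ by a change of variables. The remaining interval has length $O(|k|)$. On it $|\Phi|\ge c'|k|^3$ and $|\p_{k_1}^2\Phi|\sim|k|$. The second bound implies
\[
\int\jb{\xi-\e^{-2}\Phi}^{-6/5}dk_1\lesssim\e|k|^{-1/2}.
\]
If $|\xi|\ge c'|k|^3/(2\e^2)$, then $I\lesssim(\e|k|^{-3/2})\,k^2\,\e|k|^{-1/2}=\e^2$. Otherwise $I\lesssim k^2\,|k|\,\e^2|k|^{-3}=\e^2$.
\end{proof}

\subsection{\textbf{Modified energy for the high frequencies}}

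Let $\Lambda$ be a smooth even real multiplier that vanishes for $|k|\le K$ and equals $|k|^s$ for $|k|\ge2K$.

\begin{proposition}\label{Phigh}
Suppose $\|a-\psi\|_*\le\e$ on $I=[t_1,t_1+\tau_*\e^{-2}]$. Then
\[
\sup_I\|\Lambda a\|^2\lesssim Y(t_1)^2+(\e+\tau_*)\sup_IY^2.
\]
\end{proposition}
\begin{proof}
We compute with smooth solutions; the general case follows by continuous dependence. Note that $\|P_{>2k_0}a\|_{H^s}+\e^{3/2}\le Y$, so the last bound of Lemma \ref{Ltame} can be used with $Y$.

\emph{Step 1: characteristic variables.} Write \eqref{cons} as $V_t+\mathcal A(V)V_x=\mathcal S$, with $\mathcal S=(0,-n\phi_x,0)$. The eigenvalues of $\mathcal A$ are $\lambda_j=u+j\sqrt{\gamma T}$. Choose the left eigenvectors $l_j(V)$ so that $y_j=l_j\cdot V_x$ is given by
\[
y_0=(\pi/n)_x,\qquad y_\pm=\tfrac12\big(\pi_x/\pi\pm u_x/\sqrt{\gamma T}\big).
\]
Differentiation gives
\[
(\p_t+\lambda_j\p_x)y_j=\Gamma_j:=l_j\cdot\big(\mathcal S_x-\mathcal A(V)_xV_x\big)+\big[l_j'(V)\big(\mathcal S+(\lambda_j-\mathcal A)V_x\big)\big]\cdot V_x.
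\]
Put $\mathcal D=-\p_xL$, so that $\mathcal D\p_x=1-L$. Let $M_j$ be the $j$-th row of $M$, and define
\[
H_j=M_j-(1-L)l_j(0)\in S^{-2},\qquad b_j=\mathcal Dy_j+H_j(D)V.
\]
The linear part of $b$ is $a$. With $v_j=\lambda_j-j\sqrt\gamma$ and $\omega_*=\omega-\sqrt\gamma k\in S^{-1}$, we find
\begin{equation}\label{beq}
(\cL b)_j+v_j\p_xb_j=\mathcal F_j,
\end{equation}
where
\[
\mathcal F_j=\mathcal D(\Gamma_j+y_j\p_xv_j)+L(v_jy_j)-v_jLy_j+(\p_t+\lambda_j\p_x)H_j(D)V+ij\omega_*(D)b_j.
\]
The linear part of $\mathcal F$ vanishes by \eqref{diag}. By \eqref{largest}, applied also inside $Ly_j$, both $b-a$ and $\mathcal F$ are tame series of degree $2$. The symbol of $\mathcal F^{(2)}$ is a finite sum of products of symbols in $(k,k_1,k_2)$ with orders $(-1,1,1)$ or $(0,0,0)$.

\emph{Step 2: the cubic term.} Consider symbols on $k_1+k_2+k_3=0$ supported in $N:=\max|k_i|\ge K$. In the region $|k_2|\sim|k_3|\sim N$ we use the coordinates $(k_1,k_2)$. We say that a symbol $\mathsf g$ has \emph{type $\alpha$} there if
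\[
|\p_{k_1}^i\p_{k_2}^l\mathsf g|\lesssim\jb{k_1}^{\alpha-i}N^{2s-l}\qquad\text{for all }i,l\ge0.
\]
This region and its permutations cover the support.

Let $\mathcal E_0=\frac12\|\Lambda b\|^2$. Then $\mathcal E_0'=\sum_j\langle\Lambda^2b_j,\mathcal F_j-v_j\p_xb_j\rangle$. The terms from $\mathcal F^{(2)}$ have orders $(2s-1,1,1)$ or $(2s,0,0)$, so they have type $1$ in every ordering. The transport term has symbol
\[
-\tfrac i2\big(\Lambda^2(k')k''+\Lambda^2(k'')k'\big),
\]
where $k',k''$ are the frequencies of the two factors $b_j$. It also has type $1$ in every ordering; when $|k'+k''|\ll N$ this follows from the mean value theorem.

Now place the two largest frequencies in $H^s$ and the smallest in $|\cdot|_2$. Lemma \ref{Ltame} allows us to drop higher terms and replace $a$ by $b$, which gives
\[
\mathcal E_0'=\mathcal T(b,b,b)+O(\e^2Y^2).
\]
Here $\mathcal T$ is the cubic Taylor term of $\mathcal E_0'$. Its symmetric symbol $\mathsf t_{\mathbf j}(\mathbf k)$ has type $1$.

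Time reversal $(t,u)\mapsto(-t,-u)$ sends $a_j,b_j$ to $a_{-j},b_{-j}$ and changes the sign of $\mathcal E_0'$. Reflection $(x,u)\mapsto(-x,-u)$ sends them to $a_{-j}(-x),b_{-j}(-x)$ and preserves $\mathcal E_0'$. Therefore
\[
\mathsf t_{-\mathbf j}(\mathbf k)=-\mathsf t_{\mathbf j}(\mathbf k)=\mathsf t_{\mathbf j}(-\mathbf k).
\]
Together with permutation symmetry, this yields
\begin{equation}\label{vanish}
\mathsf t_{000}=0,\qquad \mathsf t_{j_1jj}(0,k,-k)=0,\qquad \mathsf t_{0+-}(-2k,k,k)=0.
\end{equation}

\emph{Step 3: the correction.} Put $\mathsf c=i\mathsf t/\Phi$, and $\mathsf c_{000}=0$. We claim that where $|k_2|\sim|k_3|\sim N$,
\begin{equation}\label{ctypes}
\begin{cases}
|\mathsf c|\lesssim\jb{k_1}N^{2s-1}&\text{if }j_2\ne j_3,\\
\mathsf c\text{ has type }0&\text{if }j_2=j_3\ne j_1,\\
\mathsf c\text{ has type }2&\text{if }j_1=j_2=j_3.
\end{cases}
\end{equation}
If $j_2\ne j_3$, then $|\Phi|\gtrsim N$, except when the three indices are distinct and the two acoustic frequencies differ by at most $N/4$. In that case all frequencies are comparable, and we use \eqref{vanish}, the mean value theorem and Lemma \ref{Lphase}(ii).

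If $j_2=j_3$, then $\mathsf t/k_1$ has type $0$ by \eqref{vanish}, and
\[
-\Phi=(j_1-j_2)\sqrt\gamma k_1+\sum j_i\omega_*(k_i).
\]
Hence $|\p_{k_1}^i\p_{k_2}^l(\Phi/k_1)|\lesssim\jb{k_1}^{-\alpha-i}N^{-l}$, with $\alpha=0$ if $j_1\ne j_2$ and $\alpha=2$ if $j_1=j_2\neq0$. Lemma \ref{Lphase} gives $|\Phi/k_1|\gtrsim\jb{k_1}^{-\alpha}$. This proves \eqref{ctypes}.

Let $\mathcal E_1$ be the cubic form in $b$ with symbol $\mathsf c$. Since $|\mathsf c|\lesssim\jb{\min|k_i|}^2N^{2s}$,
\[
\mathcal E_0+\mathcal E_1=\tfrac12\|\Lambda a\|^2+O(\e Y^2).
\]
Differentiate $\mathcal E_1$ using \eqref{beq}. The linear terms cancel $\mathcal T$. The terms with $\mathcal F$ are $O(\e^2Y^2)$ by Lemma \ref{Ltame}.

\emph{Step 4: the transport terms.} For each $\mathbf j$ it remains to bound
\[
\int_{\ell+k_1+k_2+k_3=0}\ \sum_{i=1}^3k_i\mathsf c_i\,\hat v_{j_i}(\ell)\ \hat b_{j_1}(k_1)\hat b_{j_2}(k_2)\hat b_{j_3}(k_3),
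\]
where $\mathsf c_i$ is $\mathsf c$ with $\ell$ added to its $i$-th argument. We may assume $|k_1|\le|k_2|\le|k_3|=:N$. On the support, $N\ge K/2$.

Suppose $|\ell|\ge N/100$. The two unshifted arguments of $\mathsf c_i$ control its smallest and largest arguments. Thus
\[
|k_i\mathsf c_i|\lesssim\jb{k_1}^2\jb{k_2}^2N^{2s}\lesssim\jb{k_1}^2\jb{k_2}^2|k_3|^s|\ell|^s.
\]
Suppose $|\ell|<N/100$, so that $|k_2|\sim N$. If $j_2\ne j_3$, each $k_i\mathsf c_i$ is $O(\jb\ell^2\jb{k_1}^2N^{2s})$ by \eqref{ctypes}. If $j_2=j_3\ne j_1$, the same bound holds for $k_1\mathsf c_1$ and for
\[
k_2\mathsf c_2+k_3\mathsf c_3=k_2(\mathsf c_2-\mathsf c_3)-(k_1+\ell)\mathsf c_3.
\]
If all indices agree, it holds for
\[
\sum k_i\mathsf c_i=k_1(\mathsf c_1-\mathsf c_3)+k_2(\mathsf c_2-\mathsf c_3)-\ell\mathsf c_3.
\]
In both formulas the differences are estimated by the mean value theorem and \eqref{ctypes}.

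In every case two factors with frequencies above $6k_0$ go in $H^s$, and the other two go in $|\cdot|_2$. Hence $|(\mathcal E_0+\mathcal E_1)'|\lesssim\e^2Y^2$, and integration finishes the proof.
\end{proof}

\subsection{\textbf{Existence on the NLS time interval}}

\begin{proposition}\label{Prough}
If $c$ and $\e_0$ are small, the solution exists on $[0,T_0/\e^2]$, and there $\sup Y+\|wR\|_{\cX}\lesssim\beta$.
\end{proposition}
\begin{proof}
System \eqref{EP} is symmetrizable hyperbolic, with a force $\phi_x$ that depends analytically on small $\rho\in H^s$. It is therefore locally well posed in $H^s$, and solutions continue as long as their $H^s$ norm stays small \cite{K}.

Assume $\|a-\psi\|_*\le\e$ on $[0,t_*]$. Since $\|z-\chi a\|_{H^s}\lesssim\e^{3/2}$,
\[
\|wR\|\lesssim Y\lesssim\|wR\|+\|\Lambda a\|+\e^{3/2}.
\]
By Lemma \ref{Llip} and \eqref{res}, $\|w(\cC(a)-\cL\psi)\|\lesssim\e^2Y$. Regard this term as a given force in \eqref{Req}, on a subinterval $I$ starting at $t_1$ and of length at most $\tau_*\e^{-2}$.

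By \eqref{lin}, \eqref{bil} and $\|w\psi\|_{\cX}\lesssim\e$, the Duhamel map is a contraction on a ball $\|wR\|_{\cX(I)}\le C\e$ if $\tau_*$ is small, independently of $\e$. Its fixed point is $R$, because $\cR$ is bounded on $L^2\times L^2$ and solutions in $C_tL^2$ are unique. Consequently
\begin{equation}\label{localR}
\|wR\|_{\cX(I)}\lesssim Y(t_1)+\tau_*^{1/10}\sup_IY.
\end{equation}
Together with Proposition \ref{Phigh}, this gives $\sup_IY\le CY(t_1)$ for a fixed small $\tau_*$.

Boundedly many steps and \eqref{init} give $Y\le C\beta$ on $[0,t_*]$, for $t_*\le T_0/\e^2$. For small $c$ and $\e_0$ we have $C\beta\le\e/2$, which closes the continuity argument. The bound in $\cX$ on the whole interval follows from \eqref{localR} and a partition of unity in $\tau$.
\end{proof}

\section{\textbf{The phase shift and the sharp error estimate}}

Let $\Pi$ be the projection onto the acoustic components with $d(k)\le\mu$. It annihilates the outputs of exceptional interactions. By Proposition \ref{Prough},
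\begin{equation}\label{far}
\|(1-\Pi)a\|_{H^s}+|a-\psi|_2+\|(1-\Pi)z\|_{\cX}+\|z^\flat\|_{\cX}\lesssim\beta\lesssim\e.
\end{equation}
It remains to estimate $\Pi z$. We repeatedly use $\|\cdot\|_{L^1_tL^2_x}\lesssim\e^{-1}\|\cdot\|_{L^2_{t,x}}$.

\subsection{\textbf{The corrected packet}}

Let $P_\e$ be a smooth even Fourier cutoff at scale $\e$, equal to $1$ for $|k|\le\e/2$ and vanishing for $|k|\ge\e$. Define the mean flow $\bar a$, the free long waves $g$, and their phase $\vartheta$ by
\[
\bar a_j=\e^2\alpha_j|A|^2,\qquad g_j(t,x)=\big(P_\e(a_j-\bar a_j)\big)(0,x-jc_st),
\]
\[
\vartheta(t,x)=\sum_j\frac{\kappa_j}{c_g-jc_s}\int_{x-c_gt}^{x-jc_st}g_j(0,y)\,dy.
\]
Then $\|g\|\lesssim\beta$, $|g|_0\lesssim\e^{1/2}\beta$, and
\begin{equation}\label{vth}
(\p_t+c_g\p_x)\vartheta=\kappa\cdot g,\qquad \|\p_X^l\vartheta\|_{L^2_X}\lesssim\e^{-1/2}\beta\quad(l\ge1).
\end{equation}
Put $A^\vartheta=A^\e e^{i\vartheta}$ and $\psi^\vartheta=[A^\vartheta]$.

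\begin{lemma}\label{Lcorr}
We have
\[
\cL\psi^\vartheta=\Pi\cC(\psi^\vartheta)+\Pi\cR_+(g,\psi^\vartheta)+O\big(\e^2(\e^\sigma+\beta)\big),
\]
and $\|\psi^\vartheta\|_{\cX}+\|\cL\psi^\vartheta\|_{L^1_tL^2_x}\lesssim\e^{1/2}$.
\end{lemma}
\begin{proof}
By \eqref{Aeps} and \eqref{vth},
\[
\mathrm N(A^\vartheta)=i\e^{-2}(\kappa\cdot g)A^\vartheta+O\big(\e^{-1/2}(\e^\sigma+\beta)\big),
\]
and $\|A^\vartheta\|_{H^3}\lesssim\|A^\e\|_{H^3}$. Apply Lemma \ref{Lres}. The symbol of $\cR_+(g,\psi^\vartheta)$ near $k_2=k_0$ is $i\kappa_j+O(\e+|k_2-k_0|)$. Freezing therefore gives
\[
\Pi\cR_+(g,\psi^\vartheta)=[i(\kappa\cdot g)A^\vartheta]+O\big(\e^2\|g\|+\e^{3/2}|g|_0\big).
\]
This proves the equation.

Equation \eqref{NLS} bounds $A^\e$ in $H^1_\tau L^2_X\subset L^2_XL^\infty_\tau$. Since $jc_s\ne c_g$, integrating first along the lines $x-c_gt=\mathrm{const}$ gives $\|\e g_jA^\e\|_{L^2_{t,x}}\lesssim\e^{1/2}\beta$. The other terms of $\cL\psi^\vartheta$ are $O(\e^{5/2})$ at each time. Hence $\|\cL\psi^\vartheta\|_{L^2_{t,x}}\lesssim\e^{3/2}$, and \eqref{lin} applies.
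\end{proof}

Define
\[
W=\Pi z-\psi^\vartheta,\qquad \cM(t)=\sup_{[0,t]}\|W\|+\e^\sigma+\beta.
\]
By \eqref{far} and \eqref{init}, $\|a-\psi^\vartheta\|_{H^s}\lesssim\cM$ and $\cM(0)\lesssim\e^\sigma+\beta$.

\subsection{\textbf{The remaining long waves}}

\begin{lemma}\label{Llong}
We can write $z^\flat=g+\p_xh+\zeta$, where
\[
\|\zeta\|+\|\cL h\|\lesssim\e\cM,\qquad |h(t)|_0\lesssim\e^{-1/2}\Big(\beta+\e^2\int_0^t\cM\Big).
\]
\end{lemma}
\begin{proof}
Put $h^1=\p_x^{-1}(1-P_\e)z^\flat$. The Cauchy-Schwarz inequality gives $|h^1|_0\lesssim\e^{-1/2}\beta$. The symbol of $\cR$ contains the factor $k$, so $\|\p_x^{-1}\cR(z,z)\|\lesssim\|z^\flat\||z|_0\lesssim\e\beta$. Also $\cC^{(3)}(\psi)^\flat=0$, so $\|\cC(a)^\flat\|\lesssim\e^2\beta$ by Lemma \ref{Llip}. Thus $\|\cL h^1\|\lesssim\e\beta$.

Next, replace $a$ by $\psi^\vartheta$ in the quadratic terms and freeze the symbols. Since $|A^\vartheta|=|A^\e|$, Proposition \ref{Pnf}(iii) and \eqref{Aeps} give
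\[
P_\e\cB_2(a,a)=-P_\e\bar a+O(\e\cM),\qquad P_\e F_j(a)=(jc_s-c_g)P_\e\bar a_j+O(\e\cM).
\]
The first identity shows that $\zeta:=P_\e z-P_\e(a-\bar a)$ is $O(\e\cM)$.

The conservation law $\p_\tau|A|^2=-\omega''(k_0)\p_X\operatorname{Im}(\bar A\p_XA)$ gives
\[
(\p_t+jc_s\p_x)\bar a_j=\p_x\big((jc_s-c_g)\bar a_j+O(\e^{5/2})\big).
\]
Moreover $\omega(k)-c_sk=k\,O(\e^2)$ for $|k|\le\e$. With \eqref{diag} and the second identity above, we obtain
\[
\cL\big(P_\e(a-\bar a)-g\big)=\p_xG,\qquad \|G\|\lesssim\e\cM,
\]
where $\hat G$ is supported in $[-\e,\e]$. Solve $\cL h^2=G$ with $h^2(0)=0$. Then $P_\e(a-\bar a)=g+\p_xh^2$ and $|h^2(t)|_0\lesssim\e^{3/2}\int_0^t\cM$. Take $h=h^1+h^2$.
\end{proof}

\subsection{\textbf{Reflection by entropy waves}}

\begin{lemma}\label{Lbragg}
We have
\begin{equation}\label{frozen}
\|P_{\le4k_0}(z_0-\eta(0))\|_{\cX}\lesssim\e^{-1}\beta^2.
\end{equation}
If $Z=\Pi Z$ and $\|Z\|_{\cX}\lesssim1$ on $[0,t_1]$, then
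\[
\Big|\int_0^{t_1}\langle\cR_-(z,\psi^\vartheta),Z\rangle\,dt\Big|\lesssim\beta+\mathfrak b.
\]
\end{lemma}
\begin{proof}
By \eqref{bil2}, $\|\cR_0(z,z)\|_{L^2_{t,x}}\lesssim\beta^2$. By Proposition \ref{Pnf}(i) and \eqref{far}, we have $\|z_0-\chi_0a_0\|\lesssim\e\beta$ and
\[
P_{\le4k_0}\cC_0(a)=3P_{\le4k_0}\cC_0^{(3)}(z_0,\psi,\psi)+O(\e\beta^2+\e^3\beta).
\]
To estimate the trilinear term, replace the space-time Fourier transforms of extensions of its inputs by their moduli. This preserves the $\cX$ norms. One factor $\psi$ has space-time Fourier transform with $L^1$ norm $\lesssim\|w\psi\|_{\cX}\lesssim\e$. The product of the other two factors is $O(\e^{1/2}\beta)$ in $L^2_{t,x}$ by \eqref{bil2}. Since $\e^{3/2}\le\beta$, we get $\|P_{\le4k_0}\p_tz_0\|_{L^2_{t,x}}\lesssim\beta^2$. Now \eqref{lin} gives \eqref{frozen}.

Only interactions of type (E) occur in $\cR_-(z,\psi^\vartheta)$. So the integral is a finite sum of terms
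\[
\iint(\mathsf m_1z_0)(\mathsf m_2\psi_+^\vartheta)(\mathsf m_3Z_-)\,dx\,dt,
\]
with smooth multipliers $\mathsf m_i$ supported in $|k|<4k_0$. We estimate these in two ways.

First, $(J\varrho)_3=0$, so $\eta(0)=-\frac{\gamma+1}\gamma r_0+\eta^*$ with $\|\eta^*\|_{L^1}\lesssim\|U(0)\|^2\lesssim\e$. By \eqref{kato} with $v=0$, the part $\eta^*$ contributes at most
\[
\|\mathsf m_1\eta^*\|_{L^1}\|\mathsf m_2\psi_+^\vartheta\|_{L^\infty_xL^2_t}\|\mathsf m_3Z_-\|_{L^\infty_xL^2_t}\lesssim\e^{3/2}.
\]
By \eqref{bil2} and \eqref{frozen}, the part $z_0-\eta^*$ contributes
\[
O\big(\e^{-1/2}(\|r_0\|+\e^{-1}\beta^2)\big)=O\big(\e^{-1/2}\|r_0\|+\e^{-3/2}\delta^2+\e^{3/2}\big).
\]

Second, $A^\vartheta$ is bounded in $H^2$, so $|\mathsf m_2\psi_+^\vartheta|\lesssim\e|A^\e|+\e^2$ pointwise. The term $\e^2$ contributes $O(\beta)$. For the other term, apply \eqref{kato} with $v=c_g$ to $z_0$ and $Z_-$. This gives the bound $C\mathfrak m(A^\e)\beta\lesssim\mathfrak m(A)\beta$.
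\end{proof}

\subsection{\textbf{Proof of Theorem \ref{T1}}}

Put $\mathcal PW=\Pi\cR(z,\Pi W)$. By \eqref{zeq} and Lemmas \ref{Lcorr} and \ref{Llong},
\begin{equation}\label{Weq}
\cL W=\mathcal PW+\Pi\cR_+(\p_xh,\psi^\vartheta)+\Pi\cR_-(z,\psi^\vartheta)+G.
\end{equation}
Here $G$ consists of four terms. The term $\Pi\cR(z,(1-\Pi)z)$ is $O(\e^{-1}\beta^2)$ in $L^1_tL^2_x$, by \eqref{bil2} and \eqref{far}. The other three are $\Pi(\cC(a)-\cC(\psi^\vartheta))$, $\Pi\cR_+(\zeta,\psi^\vartheta)$ and the remainder in Lemma \ref{Lcorr}, and each is $O(\e^2\cM)$. So, for fixed $t_1$,
\[
\int_0^{t_1}\|G\|\,dt\lesssim\mathcal K:=\beta+\e^2\int_0^{t_1}\cM\,dt.
\]

Solve the linear adjoint equation $\cL Z=-\mathcal P^*Z$ on $[0,t_1]$, where $Z(t_1)=\Pi Z(t_1)$ has norm one and $\langle W,Z\rangle(t_1)=\|W(t_1)\|$. The inputs of $\mathcal P^*Z$ are an entropy wave or a long acoustic wave, and an acoustic wave with $d\le\mu$. Their velocities are separated, so \eqref{bil2} gives $\|\mathcal P^*Z\|_{L^2_{t,x}}\lesssim\beta\|Z\|_{\cX}$. Since $\beta/\e$ is small, \eqref{lin} yields
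\[
\|Z\|_{\cX}+\|\cL Z\|_{L^1_tL^2_x}\lesssim1.
\]
In $\frac d{dt}\langle W,Z\rangle=\langle\cL W,Z\rangle+\langle W,\cL Z\rangle$ the terms with $\mathcal P$ cancel.

Let $\mathcal Q$ have the symbol of $\Pi\cR_+$ with $j_2=+$, multiplied by $k_1/\Phi$. This symbol is bounded by \eqref{trans}, and
\[
\Pi\cR_+(\p_xh,\psi^\vartheta)=\cL\mathcal Q(h,\psi^\vartheta)-\mathcal Q(\cL h,\psi^\vartheta)-\mathcal Q(h,\cL\psi^\vartheta).
\]
Pair with $Z$ and integrate the first term by parts in time. The result is bounded by a constant times
\[
\sup_{[0,t_1]}|h|_0\,\big(\|\psi^\vartheta\|_{L^\infty_tL^2_x}+\|\cL\psi^\vartheta\|_{L^1_tL^2_x}\big)+\int_0^{t_1}\|\cL h\|\,|\psi^\vartheta|_0\,dt\lesssim\mathcal K.
\]
Lemma \ref{Lbragg} handles the remaining term of \eqref{Weq}. Hence
\[
\cM(t_1)\lesssim\e^\sigma+\beta+\mathfrak b+\e^2\int_0^{t_1}\cM\,dt,
\]
and Gronwall's inequality gives $\cM\lesssim\e^\sigma+\delta+\mathfrak b$. By Lemma \ref{Ltame}, \eqref{bracket} and \eqref{Aeps}, this is \eqref{mainphase} with $\vartheta$ in place of $\Theta$.

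To compare the two phases, use \eqref{kappa} and
\[
g(0)-M(0)Jr=\big(P_\e M(D)-M(0)\big)Jr+P_\e M(D)J\e\Psi(0)+O_{L^1}(\e).
\]
The multiplier in the first term is $O(\min\{1,|k|/\e\})$, so that term has a primitive bounded by $C\e^{-1/2}\delta$. The second term is $O(\e^{s+1/2})$ in $L^2$, and it is integrated over an interval of length $O(\e^{-2})$.

Thus, in the Banach algebra with norm $\|f\|_{\mathcal Z}=\|f\|_{L^\infty}+\|f_x\|_{H^{s-1}}$,
\[
\|\vartheta-\Theta\|_{\mathcal Z}\lesssim\e^{-1/2}\beta,\qquad \|\Theta\|_{\mathcal Z}\lesssim\e^{-1}\delta\lesssim1.
\]
Elements of $\mathcal Z$ act boundedly on $H^s$ by multiplication, and $\|\e AE\|_{H^s_x}\lesssim\e^{1/2}$. Replacing $\vartheta$ by $\Theta$ therefore costs $O(\beta)$, which proves \eqref{mainphase}. Replacing $\Theta$ by $0$ costs $O(\e^{-1/2}\delta)$. Since $\mathfrak b\lesssim\e^{-1/2}\delta$, this proves \eqref{main}. \qed

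\section{\textbf{Optimality of the estimates}}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Only the lower bound is needed, and its constants may depend on $A$.

First take $r=0$, and put $\mathcal GU=\Pi^+(M(D)JU)_-$. By \eqref{main}, $\|a-\psi\|_{H^s}\lesssim\e^{3/2}$. Quadratic expressions in $\psi$ have no frequencies near $k_0$. Hence $\Pi^+F_-(a)$ and $\Pi^+a_--\mathcal GU$ are $O(\e^{5/2})$. For bounded $t$, \eqref{diag} then gives
\[
\mathcal GU(t)=e^{it\omega(D)}\mathcal GU(0)+O(\e^{5/2}).
\]
The symbol $(M(k)J\varrho)_-=\frac12(1-q_0/q(k))$ has a simple zero at $k_0$. So $\mathcal G\e\Psi$ is a nonzero constant times $\e^2(\p_XA)E$, up to $o(\e^{3/2})$. It follows that $\|\mathcal GU(0)\|\sim\e^{3/2}$ and
\[
\mathcal G(U-\e\Psi)(t)=(e^{i\omega_0t}-e^{-i\omega_0t})\mathcal GU(0)+o(\e^{3/2}).
\]
Taking $t=1/\omega_0$ gives $\mathrm{Err}(A,\e,0)\gtrsim\e^{3/2}$.

Next take $r=\theta\e^2\varphi(\e^2x)e_+$, where $\varphi\in C_c^\infty$ equals $1$ on $[-c_sT_0-1,1]$. Then $\delta\sim\theta\e$ and $r_0=0$. At $t=T_0/\e^2$ we have $\Theta=-\Omega(e_+)T_0\theta$ for $|x-c_gt|\le\e^{-2}$, and $\Omega(e_+)>0$. On that set $\e\Psi^\Theta-\e\Psi$ has $L^2$ norm $\gtrsim\theta\e^{1/2}$ for small $\theta$. By \eqref{mainphase},
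\[
\|U-\e\Psi\|\ge c'\theta\e^{1/2}-C\big(\e^{3/2}+\theta\e+\theta^2\e^{1/2}\big).
\]
This gives $\mathrm{Err}\gtrsim\e^{-1/2}\delta$ for $C'\e^2\le\delta\le c''\e$. Since $\mathrm{Err}$ is nondecreasing in $\delta$, the two lower bounds cover $0\le\delta\le c\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Let $0\neq\varphi\in C_c^\infty$, $\lambda=\e^{-1/3}$ and $A_\e(X,0)=\lambda^{-s}e^{i\lambda X}\varphi(X)$. Write $\omega''=\omega''(k_0)$. Galilean invariance gives
\[
A_\e=\lambda^{-s}e^{i\lambda X-i\omega''\lambda^2\tau/2}\,G_\e(X-\omega''\lambda\tau,\tau).
\]
Here $G_\e$ converges in every Sobolev space to the solution $G$ of the linear Schr\"odinger equation with data $\varphi$. In particular $A_\e$ is bounded in $H^s$.

Let $\e\Psi'$ be the NLS packet with carrier $k'=k_0+\e^{2/3}$ and initial envelope $\lambda^{-s}\varphi$. Its envelope is $\lambda^{-s}(G+o(1))$. The initial values of $\e\Psi$ and $\e\Psi'$ differ only through $\varrho$, and hence by $O(\e^{\sigma+2/3})$ in $H^3$. Apply Theorem \ref{T1} with carrier $k'$ and $s=3$ to the solution with $U(0)=\e\Psi(0)$. This gives
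\[
\|U-\e\Psi'\|\lesssim\e^{3/2}+\e^{\sigma+1/6}=o(\e^\sigma).
\]
Expand $\omega(k')$ and $\omega'(k')$ at $k_0$. Up to $o(\e^\sigma)$, the packet $\e\Psi'$ is $\e\Psi$ with $A_\e$ multiplied by $e^{-i\omega'''(k_0)\tau/6}$. Both packets have norm $\sim\e^{1/2}\lambda^{-s}=\e^\sigma$. A small fixed $\tau>0$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(c)]
Put $L_1=L(k_0)$ and $L_2=L(2k_0)$. From \eqref{N2} and \eqref{diag}, the reflection coefficient is
\begin{equation}\label{fB}
f_B:=2f^-_{0+}(-2k_0,k_0)=-\frac{\gamma\big(\gamma(1-L_2)+L_1L_2(3-L_1)\big)}{2q_0(\gamma+L_2)}\neq0.
\end{equation}
Let $\varphi\in C_c^\infty$ be nonnegative and nonzero. Choose
\[
A_\e(X,0)=\e^{1/2}\varphi(\e X),\qquad r=-\tfrac\gamma{\gamma+1}\eta_1e_0,\qquad \eta_1=2\theta\e^2\varphi(\e^2x)\cos2k_0x.
\]
The function $A_\e(\cdot,0)$ solves \eqref{NLS} up to $O(\e)$ in $H^s$. By Gronwall's inequality, $A_\e(\tau)=A_\e(0)+O(\e)$ in $H^s$. For fixed $\theta$ and small $\e$ we then have $\beta\sim\theta\e$, $|\psi|_2\lesssim\e^{3/2}$ and $|a|_2\lesssim\theta\e$.

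Consider the $-$ component of $\Pi$ applied to \eqref{zeq}. The following three terms are $O(\theta^2\e^{1/2})+o(\e^{1/2})$ in $L^1_tL^2_x$:
\begin{itemize}
\item $\cC(a)$, by Lemma \ref{Ltame};
\item $\Pi\cR_-(R,R)$, by \eqref{bil2} and $\|R\|_{\cX}\lesssim\e^{-1/2}\beta$;
\item $\Pi\cR_-(z_0-\eta_1,\psi)$, by \eqref{bil2}, \eqref{frozen} and $\|\eta(0)-\eta_1\|\lesssim\e^{3/2}$.
\end{itemize}
Up to $o(\e^{1/2})$ in the same norm, the remaining force $\Pi\cR_-(\eta_1,\psi)$ equals
\[
-ik_0f_B\theta\e^{7/2}\varphi(\e^2x)\varphi(\e^2(x-c_gt))e^{-i(k_0x+\omega_0t)}+c.c.
\]
On this carrier, $\p_t-i\omega(D)$ acts on the envelope as $\p_t-c_g\p_x$, up to a relative error $O(\e^4)$. Since $\|\Pi z_-(0)\|\lesssim\e$, Duhamel's formula gives
\[
\Pi z_-=\Big(-ik_0f_B\theta\e^{3/2}H(\e^2x,\tau)e^{-i(k_0x+\omega_0t)}+c.c.\Big)+O(\theta^2\e^{1/2})+o(\e^{1/2}),
\]
where $(\p_\tau-c_g\p_y)H=\varphi(y)\varphi(y-c_g\tau)$ and $H(y,0)=0$. The source is nonnegative and nonzero, so $H(\cdot,T_0)\ne0$. By \eqref{fB}, $\|\Pi z_-(T_0/\e^2)\|\gtrsim\theta\e^{1/2}$ for small $\theta$.

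Finally,
\[
q_0\rho-m=2q_0a_-+(q_0-q)(a_+-a_-)-\gamma q_0q^{-2}a_0.
\]
We have $|q-q_0|\lesssim w_\pm$, $\|a\|_*\lesssim\e$ and $m-u=O(\e^{3/2})$. Hence $q_0U_1-U_2=2q_0\Pi z_-+O(\e)$. The linear form $q_0U_1-U_2$ vanishes on every $B\varrho+c.c.$, and the claim follows.
\end{proof}

\end{document}
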